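\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{clm}[thm]{Claim}

\newcommand\ex{\mathrm{ex}}
\newcommand\cA{{\mathcal A}}
\newcommand\cH{{\mathcal H}}
\newcommand\cL{{\mathcal L}}
\newcommand\cQ{{\mathcal Q}}
\newcommand\cT{{\mathcal T}}

\title{On the Tur\'an number of the expansion of the $(t,k)$-fan}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $(t,k)$-fan is formed by $t$ copies of $K_k$ that have one vertex in common and are otherwise disjoint. The $r$-expansion of a graph enlarges every edge by $r-2$ vertices of its own. We determine the Tur\'an number of the $r$-expansion of the $(t,k)$-fan for all $r\ge k\ge 3$, all $t$ and sufficiently large $n$. For $r\ge4$ we also determine the asymptotics for every graph of treewidth at most $r-2$, and we show that the same formula fails for treewidth $r-1$.
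\end{abstract}

\section{Introduction}

For an $r$-uniform hypergraph ($r$-graph) $\mathcal F$, the \textit{Tur\'an number} $\ex_r(n,\mathcal F)$ is the largest size of an $r$-graph on $n$ vertices that is \textit{$\mathcal F$-free}, i.e., has no copy of $\mathcal F$. The \textit{$r$-expansion} $G^r$ of a graph $G$ is obtained by enlarging each edge with $r-2$ new vertices, where different edges receive disjoint sets. We call $G$ its \textit{core}. Mubayi \cite{Mu} and Pikhurko \cite{Pi} determined $\ex_r(n,K_k^r)$ for $k>r$ and large $n$. Less is known in the \textit{degenerate} case $\chi(G)\le r$, see the survey \cite{MV}.

The \textit{$(t,k)$-fan} $F_{t,k}$ consists of $t$ copies of $K_k$ that share a vertex, the \textit{center}, and are otherwise disjoint. Its Tur\'an number as a graph was found in \cite{EFGG} for $k=3$ and in \cite{CGPW} in general. Frankl and F\"uredi \cite{FF} for $t=1$, and Cheng, Gerbner, Hama Karim and Zhou \cite{CGHZ} for $t>1$, proved that for large $n$,
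\begin{equation}\label{old}
\ex_3(n,F_{t,3}^3)=\binom n3-\binom{n-t}3 .
\end{equation}
The latter authors asked about $\ex_r(n,F_{t,k}^r)$ for $r>3$, and showed that it is $\Theta(n^{r-1})$ if $3\le k\le r$. We answer their question in this whole range.

\begin{thm}\label{main}
Let $r\ge k\ge3$, $t\ge1$ and $s=t\binom{k-1}2$. For sufficiently large $n$,
\[
\ex_r(n,F_{t,k}^r)=s\binom{n-s}{r-1}+\sum_{j=k-1}^{r}\binom sj\binom{n-s}{r-j}.
\]
If $r\ge4$, then the only extremal hypergraph consists of the $r$-sets that meet a fixed $s$-set either in exactly one vertex or in at least $k-1$ vertices.
\end{thm}

For $k=3$ the value is $\binom nr-\binom{n-t}r$. The case $r=3$ is (\ref{old}), which we do not reprove.

The \textit{crosscut number} $\sigma(G)$ is the minimum of $|I|+e(G-I)$ over the independent sets $I$ of $G$. Equivalently, it is the smallest size of a set that meets every hyperedge of $G^r$ exactly once. Taking the $r$-sets with exactly one vertex in a fixed $(\sigma(G)-1)$-set gives
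\begin{equation}\label{cross}
\ex_r(n,G^r)\ge(\sigma(G)-1)\binom{n-\sigma(G)+1}{r-1}.
\end{equation}
This is asymptotically sharp for forests, by F\"uredi \cite{Fu} for $r\ge4$ and by Kostochka, Mubayi and Verstra\"ete \cite{KMV2} for $r=3$, and for cycles, see \cite{KMV1}.

The closest earlier work is that of F\"uredi and Jiang \cite{FJ} on hypergraph trees. It implies that (\ref{cross}) is asymptotically sharp if $G$ has treewidth at most $r-3$, and gives exact results for some of these graphs. For fans, it gives the asymptotics when $r\ge k+2$, and the exact value when $k=3$ and $r\ge5$. Their general theorems do not apply if $r\in\{k,k+1\}$, and for $k\ge4$ their upper bound $\binom nr-\binom{n-s}r$ is not attained. Our second theorem raises the treewidth to $r-2$.

\begin{thm}\label{tw}
Let $r\ge4$ and let $G$ be a graph of treewidth at most $r-2$ without isolated vertices. Then
\[\ex_r(n,G^r)=(\sigma(G)-1+o(1))\binom n{r-1}.\]
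If $G$ is not bipartite and $n$ is sufficiently large, then every extremal hypergraph has a set $U$ of $\sigma(G)-1$ vertices such that each hyperedge meets $U$, and each $r$-set with exactly one vertex in $U$ is a hyperedge.
\end{thm}

In Section \ref{concl} we show that $r-2$ cannot be replaced by $r-1$. The example also works for $r=3$, where it answers a question from \cite{KMV3} in the negative. We also determine the Tur\'an number of the $r$-expansion of the book for $r\ge4$, which was left open in \cite{CGH}.

The idea of combining subhypergraphs of large minimum codegree with canonical Ramsey theory is due to Kostochka, Mubayi and Verstra\"ete, see \cite{KMV1,KMV2,MV}. We apply it to whole configurations rooted at an $(r-1)$-set. The exact results then follow by the stability method, as in \cite{FJ,KMV1}.

\section{Preliminaries}

Until Section \ref{concl} we assume $r\ge4$ and write $d=r-1$. For the graph $G$ under discussion, which has no isolated vertices, we let $N=|V(G^r)|$, $\sigma=\sigma(G)$ and $s=\sigma-1$. An independent set $I$ is \textit{optimal} if $|I|+e(G-I)=\sigma$. A proper coloring is \textit{acyclic} if any two classes induce a forest. A graph has treewidth at most $p$ if and only if it is a spanning subgraph of a chordal graph with no $K_{p+2}$. Any proper $(p+1)$-coloring of that chordal graph is acyclic.

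The \textit{shadow} $\partial\cH$ of an $r$-graph $\cH$ is the family of $d$-sets contained in hyperedges. The \textit{link set} of a $d$-set $f$ consists of the vertices $w$ such that $f+w$ is a hyperedge.

We use two classical results. Erd\H os \cite{Er} proved that an $n$-vertex $d$-graph with no complete $d$-partite subhypergraph with parts of size $m$ has $o(n^d)$ hyperedges. Erd\H os and Rado \cite{ER} proved that if $M$ is large enough, then every coloring of the $d$-subsets of an ordered $M$-set is \textit{canonical} on some $m$-subset. This means that for some $S\subseteq[d]$, two $d$-sets in this subset have the same color if and only if their $i$th elements coincide for every $i\in S$.

Cutting a canonical set of size $dm$ into $d$ intervals gives the product version, due to Rado \cite{Ra}: if $M$ is large enough, then for every coloring of $[M]^d$ there are $S\subseteq[d]$ and a product of $d$ sets of size $m$, in which two points have the same color if and only if they agree on $S$.

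We say that $G$ is \textit{tame} if every $n$-vertex $G^r$-free $r$-graph $\cH$ satisfies $|\cH|\le s|\partial\cH|+o(n^d)$. Part (i) of the next lemma is well known, see \cite{FJ}.

\begin{lemma}\label{full}
Let $G$ have treewidth at most $r-1$.
\begin{itemize}
\item[(i)] Every $G^r$-free $r$-graph $\cH$ has $|\cH|\le N|\partial\cH|$.
\item[(ii)] If $G$ is not tame, then for some $\varepsilon>0$ and arbitrarily large $n$ there is an $n$-vertex $G^r$-free $\cH$ with $|\cH|\ge s|\partial\cH|+\varepsilon n^d$ and the following property. For each non-empty $\cA\subseteq\partial\cH$, more than $s|\cA|$ hyperedges contain a member of $\cA$. In particular, $|\partial\cH|\ge\varepsilon n^d/N$ and every non-empty link set has size at least $\sigma$.
\end{itemize}
\end{lemma}

\begin{proof}[\bf Proof]
If (i) fails, take a minimal subhypergraph violating it. Its non-empty link sets have size more than $N$. Thus every proper subset of a hyperedge can be enlarged by one vertex, in more than $N$ ways, to a subset of a hyperedge. Take a $K_{r+1}$-free chordal graph with spanning subgraph $G$, and order its vertices so that the earlier neighbors of each vertex form a clique. We can embed the vertices in this order, keeping each clique inside a hyperedge. Then we enlarge the edges of $G$ by unused vertices, one at a time, and obtain $G^r$.

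For (ii), take a $G^r$-free hypergraph with $|\cH|\ge s|\partial\cH|+\varepsilon n^d$ whose set of hyperedges is minimal. If the property failed for $\cA$, we could delete the hyperedges containing a member of $\cA$ and keep the inequality.
\end{proof}

A \textit{labeling} of an $r$-graph $\cT$ assigns a set $S(v)\subseteq[d]$ to each vertex $v$. The \textit{blow-up} $\cT[m]$ has the vertices $v(\alpha)$ for $v\in V(\cT)$ and $\alpha\in[m]^d$, where
\[v(\alpha)=v'(\alpha')\quad\text{if and only if}\quad v=v'\text{ and }\alpha,\alpha'\text{ agree on }S(v).\]
Its hyperedges are the sets $h(\alpha)=\{v(\alpha):v\in h\}$ for $h\in\cT$. We call $v(\alpha)$ a \textit{copy} of $v$, and we call $v$ \textit{constant} if $S(v)=\emptyset$. A \textit{base} is a set of $d$ vertices of $\cT$ with labels $\{1\},\dots,\{d\}$.

\begin{lemma}\label{box}
For all $\varepsilon>0$, $q$ and $m\ge2$ there is $\delta>0$ such that the following holds for large $n$. Let $\cH$ be an $n$-vertex $r$-graph, and let $\cT$ be an $r$-graph with at most $q$ vertices, including $b_1,\dots,b_d$. Let $X\subseteq V(\cH)^d$ with $|X|\ge\varepsilon n^d$, and for each $x\in X$ let $\varphi_x$ be an embedding of $\cT$ into $\cH$ with $\varphi_x(b_i)=x_i$ for all $i$.

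Then $\cT$ has a labeling with $S(b_i)=\{i\}$ such that $\cH$ contains a copy of $\cT[m]$ in which each map $v\mapsto v(\alpha)$ is one of the $\varphi_x$. Moreover, for all $v\in V(\cT)$ and $A\subseteq[d]$ we have the following.
\begin{itemize}
\item[(i)] If $\varphi_x(v)$ takes fewer than $m$ values whenever the coordinates of $x$ in $A$ are fixed, then $S(v)\subseteq A$.
\item[(ii)] If $S(v)\subseteq A$, then there are at least $\delta n^{d-|A|}$ members $x$ of $X$ that agree on $A$ and have the same $\varphi_x(v)$.
\end{itemize}
\end{lemma}

\begin{proof}[\bf Proof]
Partition $V(\cH)$ randomly into classes indexed by $V(\cT)$, and keep $x$ in $X$ only if $\varphi_x$ maps every vertex into its own class. For some partition, at least $\varepsilon'n^d$ members are kept, where $\varepsilon'=\varepsilon q^{-q}$. Now $\varphi_x(v)\ne\varphi_{x'}(v')$ whenever $v\ne v'$.

Let $M$ be large with respect to $d,q,m$. A \textit{box} is an array $(y_{i,j})_{i\le d,\,j\le M}$ of vertices such that $y_\alpha:=(y_{1,\alpha_1},\dots,y_{d,\alpha_d})\in X$ for all $\alpha\in[M]^d$. Applying Jensen's inequality once in each coordinate shows that there are at least $(\varepsilon')^{M^d}n^{dM}$ boxes. Only $O(n^{dM-1})$ of them have a repeated entry.

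Call a box \textit{exceptional} if there are $\alpha,\beta,v$ with $\varphi_{y_\alpha}(v)=\varphi_{y_\beta}(v)$ such that, for $A=\{i:\alpha_i=\beta_i\}$, fewer than $\delta n^{d-|A|}$ members $x$ of $X$ agree with $y_\alpha$ on $A$ and have $\varphi_x(v)=\varphi_{y_\alpha}(v)$. Choosing $\alpha,\beta,v$, then $y_\alpha$, then $y_\beta$ and then the other entries, we count at most $qM^{2d}\delta n^{dM}$ exceptional boxes. Hence for small $\delta$, some box with distinct entries is not exceptional.

In this box, apply the product version of the Erd\H os--Rado theorem to the colorings $\alpha\mapsto\varphi_{y_\alpha}(v)$, for one $v$ after the other. We obtain a subbox with sides of size $m$ and sets $S(v)$, which give the copy of $\cT[m]$. Clearly $S(b_i)=\{i\}$. If $j\in S(v)\setminus A$, then varying coordinate $j$ gives $m$ images of $v$, proving (i). For (ii), take two points of the subbox that agree exactly on $A$, and use that the box is not exceptional.
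\end{proof}

We will always find $G^r$ in $\cT[m]$, where $m\ge N$, as follows. First we place the core. Suppose that an edge has endpoints $u(\alpha)$ and $v(\beta)$, where $u\ne v$ lie in a hyperedge $h$ of $\cT$, and $\alpha,\beta$ agree on $S(u)\cap S(v)$. To \textit{extend the edge by $h$} means to take $h(\gamma)$, where $\gamma$ agrees with $\alpha$ on $S(u)$ and with $\beta$ on $S(v)$, and in every other coordinate has a value that is used nowhere else in that coordinate. There are enough values, since $m\ge|V(G)|+e(G)$.

For $w\in h\setminus\{u,v\}$, we say that $w(\gamma)$ is \textit{pinned} if $S(w)\subseteq S(u)\cup S(v)$. Otherwise, $w(\gamma)$ is neither in the core nor in another chosen hyperedge. Thus we only have to check that the pinned vertices are distinct and lie outside the core.

\begin{lemma}\label{embed}
Let $I$ be optimal, $I_0\subseteq I$, and let $V_1,\dots,V_d$ be an acyclic coloring of $G-I_0$. Let $B$ be a base of a labeled $r$-graph $\cT$ whose link set $W$ contains at least $|I_0|$ constant vertices. Then $\cT[N]$ contains $G^r$ in each of the following cases:
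\begin{itemize}
\item[(i)] $\left|\bigcup_{w\in W}S(w)\right|\ge2$;
\item[(ii)] $|W|\ge\sigma$ and $V_1\cap I=\emptyset$.
\end{itemize}
\end{lemma}

\begin{proof}[\bf Proof]
Let $b_i\in B$ have label $\{i\}$. We place $V_i$ on distinct copies of $b_i$, and $I_0$ on distinct constant vertices of $W$. We may renumber the coordinates before doing so. An edge with an endpoint on a constant $w$ is extended by $B+w$, which pins no vertex. When another edge is extended by $B+w$, only the copy of $w$ can be pinned.

(i) If some $w\in W$ has $|S(w)|\ge2$, we extend all the other edges by $B+w$. A copy of $w$ is pinned only if $S(w)=\{i,j\}$ and the edge goes between $V_i$ and $V_j$, and then this copy determines the edge.

Otherwise, we may assume that $w_1,w_2\in W$ have labels $\{1\},\{2\}$. For edges avoiding $V_1$ we use $B+w_1$, and for the other edges avoiding $V_2$ we use $B+w_2$. This pins no vertex. The remaining edges form a forest, and we root its components. For an edge whose endpoint farther from the root is in $V_i$, we use $B+w_i$. The pinned copy of $w_i$ determines that endpoint, hence the edge.

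(ii) By (i), we may assume that all labels in $W$ are subsets of $\{1\}$. Call the vertices of $I$ and the edges of $G-I$ \textit{objects}. There are $\sigma$ objects, and each edge of $G$ belongs to exactly one of them, namely to its endpoint in $I$ or to itself. Assign distinct vertices of $W$ to the objects, extending the placement of $I_0$. Every vertex of $I$ that is assigned a constant vertex is moved onto that vertex.

Extend each edge by $B+w$, where $w$ is assigned to its object. If the object is an edge, then $w$ is used only once. If it is a vertex $u$ and $w$ is constant, then nothing is pinned. If it is a vertex $u$ and $S(w)=\{1\}$, then $u\notin V_1$, so the edge $uv$ pins a copy of $w$ only if $v\in V_1$, and that copy determines $v$.
\end{proof}

The next proposition turns tameness into an exact result.

\begin{prop}\label{exact}
Let $G$ be a tame non-bipartite graph of treewidth at most $r-1$, with an optimal set $I$ such that $G-I$ is $d$-colorable. Let $n$ be sufficiently large and let $\cH$ be an $n$-vertex $G^r$-free $r$-graph with $\ex_r(n,G^r)$ hyperedges. Then there is an $s$-set $U$ such that each hyperedge meets $U$, and each $r$-set with exactly one vertex in $U$ is a hyperedge.
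\end{prop}

\begin{proof}[\bf Proof]
As $G$ is not bipartite, $s\ge1$ and $G-I$ has an edge $xy$. Let $J$ consist of $I$ and one new vertex of each edge of $G-I$ other than $xy$. Then $|J|=s$, the set $J$ avoids the hyperedge of $G^r$ containing $xy$, and it meets every other hyperedge exactly once.

Suppose that exactly $p$ of the $d$-sets have link sets of size less than $s$. Deleting the hyperedges containing them and using tameness, we get $|\cH|\le(s-1)p+s\left(\binom nd-p\right)+o(n^d)$. By (\ref{cross}), $p=o(n^d)$. For each of the other $d$-sets $f$, fix a \textit{list} $(w_1(f),\dots,w_s(f))$ of distinct vertices from its link set.

\begin{clm}
Some $s$-set $U$ is contained in the link sets of $\Omega(n^d)$ $d$-sets.
\end{clm}

\begin{proof}[\bf Proof of Claim]
Let $M$ be large and let $\kappa>0$ be small with respect to $M$. Assume that every list occurs at most $\kappa n^d$ times. With positive probability, a random $M$-set of vertices has the following properties: all its $d$-subsets have lists, these lists avoid the $M$-set, and disjoint $d$-subsets have different lists. Order such an $M$-set and pass to a subset of size $N+2d$ on which $w_1,\dots,w_s$ are all canonical. One of them, say $w$, is not constant there. Thus for some $i\in[d]$, sets with different $i$th elements have different values of $w$.

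We can order the vertices of $G^d$ so that the $i$th vertex of each hyperedge is outside the core. If $i\le d-2$, put all new vertices before the core. If $i\ge3$, put them after the core. Otherwise $d=3$ and $i=2$, and we put the new vertex of each edge between its endpoints. Place $G^d$ in the canonical set in this order. Its hyperedges have distinct $i$th vertices, so enlarging each hyperedge $f$ by $w(f)$ gives $G^r$, a contradiction.
\end{proof}

Let $\cL$ be the family of $d$-sets whose link set contains $U$.

\begin{clm}
$|\cL|=\binom nd-o(n^d)$.
\end{clm}

\begin{proof}[\bf Proof of Claim]
Call $f\in\cL$ \textit{inner} if it belongs to a complete $d$-partite subhypergraph of $\cL$ with parts of size $2N$. By the theorem of Erd\H os, all but $o(n^d)$ members of $\cL$ are inner.

If $f$ is inner, then every hyperedge $h$ with $|h\cap f|\ge2$ meets $U$. Indeed, otherwise we place $x,y$ in $h\cap f$, use $h$ for the edge $xy$, and map $J$ onto $U$. The rest of $G-I$ is placed in the $d$ parts according to a proper coloring, avoiding $h$. Then we complete the other hyperedges with unused vertices of the parts, and obtain $G^r$.

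Let $f\in\cL$ and let $f'\notin\cL$ be a $d$-set with $|f\cap f'|=d-1\ge2$. If $f$ is inner and $f'$ avoids $U$, then the link set of $f'$ is a proper subset of $U$. Therefore, there are $o(n^{d+1})$ such pairs $(f,f')$ in total. Take a random sequence $v_1,\dots,v_{2d}$ of distinct vertices, and let $f_i=\{v_{i+1},\dots,v_{i+d}\}$ and $\lambda=|\cL|/\binom nd$. Then
\[
\lambda(1-\lambda)-o(1)\le\Pr(f_0\in\cL,\ f_d\notin\cL)\le\sum_{i=0}^{d-1}\Pr(f_i\in\cL,\ f_{i+1}\notin\cL)=o(1).
\]
Since $\lambda$ is bounded away from $0$, the claim follows.
\end{proof}

Call an $r$-set \textit{missing} if it has exactly one vertex in $U$ and is not in $\cH$. The number $\mu$ of missing sets is $o(n^d)$. Fix a small $\theta>0$, and let $R$ be the set of vertices outside $U$ that are in at least $\theta n^{d-1}$ missing sets. Then $\theta|R|n^{d-1}\le d\mu$, hence $|R|=o(n)$.

A hyperedge $h$ avoiding $U$ has at most one vertex outside $R$. Otherwise, place $x,y$ on two such vertices, use $h$ for $xy$, map $J$ onto $U$, and map the other vertices of $G^r$ injectively at random outside $U\cup h$. Every other hyperedge contains at most one of $x,y$, so its image is missing with probability $O(\theta)+o(1)$. This gives $G^r$ with positive probability. By Lemma \ref{full}(i) and $d\ge3$, the number of hyperedges avoiding $U$ is therefore at most
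\[N|R|^{d-1}n=N(|R|/n)^{d-2}|R|n^{d-1}\le\mu/2.\]

Delete these hyperedges and add the missing sets to obtain $\cH^*$. Suppose that $\cH^*$ contains a copy of $G^r$. Keep those hyperedges of the copy that have both core vertices in $U$; they belong to $\cH$. In every other hyperedge keep exactly one vertex of $U$, choosing the core vertex if it has one in $U$. Move all remaining vertices injectively at random to vertices outside $U$ and outside the kept hyperedges. Each hyperedge that was not kept now consists of a vertex of $U$ and $d$ random vertices, so it is in $\cH$ with probability $1-o(1)$. Then $\cH$ contains $G^r$, a contradiction.

Thus $|\cH|\ge|\cH^*|\ge|\cH|+\mu/2$. Hence $\mu=0$, and no hyperedge avoids $U$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}[\bf Proof of Theorem \ref{main}]
By (\ref{old}), we may assume $r\ge4$. Let $G=F_{t,k}$ have center $c$. The graph $G$ is chordal and has treewidth $k-1$. If an independent set $I$ avoids $c$, then each clique contributes at least $1+\binom{k-1}2$ to $|I|+e(G-I)$. Thus $I=\{c\}$ is optimal and $\sigma-1=t\binom{k-1}2=s$.

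For the lower bound, take the $r$-sets that meet an $s$-set $U$ in exactly one or at least $k-1$ vertices. Assume that they contain $G^r$, and let $W$ be the set of core vertices in $U$. Each edge of $G-W$ has a new vertex in $U$, and each edge inside $W$ has at least $k-3$. Therefore,
\[s\ge|W|+e(G-W)+(k-3)e(G[W]).\]
An edge inside $W$ has an endpoint of degree $k-1$. Removing this endpoint from $W$ increases the right-hand side by at most $-1+(k-2)-(k-3)=0$. Repeating this until $W$ is independent gives $s\ge\sigma$, a contradiction.

For the upper bound, assume for now that $G$ is tame. Let $\cH$ be extremal and let $U$ be given by Proposition \ref{exact}. It is enough to show that no hyperedge $h$ has $2\le|h\cap U|\le k-2$. Given such an $h$, place $c$ and another core vertex $v$ in $h\cap U$, and use $h$ for $cv$. There are $s-(k-2)\le|U\setminus h|$ edges avoiding $c$ and $v$, and we give each of them its own vertex of $U\setminus h$. Place all remaining vertices outside $U\cup h$. Each hyperedge other than $h$ has exactly one vertex in $U$, so we have found $G^r$, a contradiction.

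It remains to show that $G$ is tame. Assume not, and let $\cH$ be given by Lemma \ref{full}(ii). If $k<r$, then $G$ has an acyclic $d$-coloring with $c\notin V_1$. Apply Lemma \ref{box} to the members of $\partial\cH$, each taken with $\sigma$ hyperedges containing it. Lemma \ref{embed}(ii) with $I_0=\emptyset$ then gives $G^r$. So from now on $k=r$.

Call a pair of vertices \textit{rich} if for every set of at most $N$ other vertices, some hyperedge contains the pair and avoids the set. When we build $G^r$, rich core edges can be extended greedily at the end. For each pair $p$ that is not rich, fix a set $Z_p$ of at most $N$ other vertices that meets all hyperedges containing $p$. Let $\cQ$ consist of the triples $p+z$ with $z\in Z_p$. Then $|\cQ|\le Nn^2$, and a non-rich pair in a hyperedge lies in a triple of $\cQ$ inside that hyperedge.

At most $3Nn^2/M$ pairs are in $M$ or more triples of $\cQ$, and $O(n^{d-1})$ of the $d$-sets contain a triple of $\cQ$. Hence for a large constant $M\ge N$, there are $\Omega(n^d)$ sets $f\in\partial\cH$ that contain neither such a pair nor a triple of $\cQ$. Order each such $f$ as $x=(x_1,\dots,x_d)$. Choose a set $W_x$ of $\sigma+1$ vertices from its link set, or the whole link set if it has size $\sigma$. Choose vertices by the same rule from the link set of $f-x_i+w$, for all $i\in[d]$ and $w\in W_x$.

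The set $f$ and the chosen vertices induce a subhypergraph of bounded order. Thus for $\Omega(n^d)$ of the tuples $x$, these subhypergraphs are images of the same $r$-graph $\cT$, under isomorphisms $\varphi_x$ that take $b_i$ to $x_i$, take a fixed set $W$ to $W_x$, and take the same triples into $\cQ$. Apply Lemma \ref{box} with $m=M$, and let $B=\{b_1,\dots,b_d\}$.

For $w\in W$ with $1\in S(w)$, let $h=B+w$. The hyperedges $h(j,\dots,j,1)$, $1\le j\le t$, pairwise intersect in the same single copy of $b_d$. The pairs inside them form a copy of $G$, which we call the \textit{fan of $w$}. We will use it as the core.

\begin{clm}
Every $w\in W$ has $|S(w)|\le1$.
\end{clm}

\begin{proof}[\bf Proof of Claim]
Otherwise we may assume that $1,2\in S(w)$. A triple of $h$ that is mapped into $\cQ$ has the form $\{w,b_i,b_j\}$, and then $S(w)\subseteq\{i,j\}$ by Lemma \ref{box}(i). Hence either all edges of the fan of $w$ are rich and we find $G^r$, or $S(w)=\{1,2\}$ and only the $3t$ edges in the copies of $\{w,b_1,b_2\}$ can fail to be rich.

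For each of these edges, let $y$ be the vertex of $\{w,b_1,b_2\}$ that it omits. The link set of $h-y$ in $\cT$ has at least $s\ge3t$ vertices outside $h$. We choose such a vertex $z$, a different one for each of the $3t$ edges, and extend the edge by $h-y+z$. Only the copies of the vertices $z$ can be pinned, and they are distinct and outside the core. The other edges are rich, so we obtain $G^r$, a contradiction.
\end{proof}

The graph $G-c$ has an acyclic $d$-coloring. By Lemma \ref{embed}(ii) with $I_0=\{c\}$, if the link set of a base has size at least $\sigma$, then it has no constant vertex. In particular, all labels in $W$ are singletons. Take $w\in W$, say with $S(w)=\{1\}$. Then $B'=B-b_1+w$ is also a base. Let $A$ and $A'$ be the sets of vertices outside $h$ in the link sets of $B$ and $B'$ in $\cT$, respectively. Both have size at least $s$, and neither has a constant vertex.

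\begin{clm}\label{small}
We have $r=4$, $t=1$, $A=A'$ and $|A|=3$. Moreover, every vertex of $A$ has label $\{1\}$.
\end{clm}

\begin{proof}[\bf Proof of Claim]
In the fan of $w$, we extend the copies of $b_1w$ and of $b_ib_j$ for $i,j\ge2$ by $h$. This pins no vertex. For $i\ge2$, we will extend the copies of $b_1b_i$ by hyperedges $B+z$ with $z\in A$, and the copies of $wb_i$ by hyperedges $B'+z$ with $z\in A'$. Only the copies of $z$ can be pinned.

If $i<d$, then the same $z$ can serve all $t$ copies of the pair. Indeed, $z$ is not constant, and the $t$ cliques differ both in coordinate $1$ and in coordinate $i$. For $i=d$ we use a separate $z$ for each copy. Thus we find $G^r$ if $A$ and $A'$ have disjoint subsets of size $t+d-2$. We have $2(t+d-2)\le t\binom d2=s$ unless $d=3$ and $t=1$. In that case $s=3$, and disjoint $2$-subsets exist unless $A=A'$ and $|A|=3$.

Finally, assume that $z\in A$ has label $\{i\}$, where $\{i,j\}=\{2,3\}$. Extending $b_1b_j$ by $B+z$ pins no vertex, and the three vertices of $A$ can serve $b_1b_i$, $wb_2$ and $wb_3$. This gives $G^r$ again. As $A=W-w$, all labels in $A$ are singletons, so they equal $\{1\}$.
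\end{proof}

Claim \ref{small} applies to each of the four vertices of $W$. So for every $y$ in the $5$-set $W+b_1$, the link set of $\{y,b_2,b_3\}$ in $\cT$ consists of the other four vertices of this $5$-set. Since $\sigma=4$, the choice of $\cT$ shows that $\varphi_x$ maps these link sets onto entire link sets of $\cH$. We have found five members of $\partial\cH$ that are contained in only $10<5s$ hyperedges altogether. This contradicts Lemma \ref{full}(ii) and completes the proof.
\end{proof}

\section{Proof of Theorem \ref{tw}}

In this section we use the Erd\H os--S\'os theorem: a graph of average degree more than $p-1$ contains every tree with $p$ edges. Its proof was found in 2026 by GPT-6 Astra, see Riordan and Scott \cite{RS} and Wood \cite{Wo}.

\begin{proof}[\bf Proof of Theorem \ref{tw}]
By (\ref{cross}) and Proposition \ref{exact}, it is enough to show that $G$ is tame. Let $V_1,\dots,V_d$ be an acyclic coloring of $G$, let $I$ be optimal, and write $I_i=I\cap V_i$. We may assume that $a:=|I_1|\le|I_2|$. For a tree $T$, let $\widehat T$ be the $r$-graph obtained by adding the same new vertices $b_2,\dots,b_d$ to every edge of $T$.

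\begin{clm}\label{tree}
There is a tree $T$ with $1\le e(T)\le2(\sigma-a)+1$ such that if each vertex of $T$ has label $\{1\}$ and $b_i$ has label $\{i\}$, then $\widehat T[N]$ contains $G^r$.
\end{clm}

\begin{proof}[\bf Proof of Claim]
Let $C\subseteq(V_1\cup V_2)\setminus I$ be minimal such that $G-I-C$ is $(d-2)$-colorable. Each vertex of $C$ has at least $d-2$ neighbors in $G-I-C$. Thus the number $\ell$ of edges between $C$ and $G-I-C$ is at least $(d-2)|C|$.

Starting from the forest $G[C]$, attach a new leaf to $v\in C$ for each edge of $G$ from $v$ to a vertex outside $C$. The resulting forest $D$ has $p=|C|-e(G[C])$ components, each with an edge. Choose an edge in each component and identify these edges to obtain a tree $T$. If $C$ is empty, let $T$ be a single edge. In both cases,
\[e(T)=e(G[C])+\ell+e(C,I)-p+1.\]
Since $V_1\cup V_2$ induces a forest, $e(C,I_1\cup I_2)\le p+|I_1|+|I_2|$. For $i\ge3$, the edges from $I_i$ to $C\cap V_1$ form a forest, and so do those to $C\cap V_2$. Hence $e(C,I_i)\le|C|+2|I_i|$. Adding these bounds gives $e(C,I)\le p+\ell+2|I|-2a$. As $e(G[C])+\ell\le e(G-I)$, we get $e(T)\le2(\sigma-a)+1$.

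The graph $G-C$ is $(d-1)$-colorable, and we place its color classes on copies of $b_2,\dots,b_d$. We place the components of $D$ in distinct copies of $T$. Each edge of $G$ meeting $C$ is extended by the hyperedge of the corresponding edge of $D$, and the other edges by any hyperedge of $\widehat T$. The pinned vertices are exactly the new leaves of $D$, each used once.
\end{proof}

Assume that $G$ is not tame, and let $\varepsilon$ and $\cH$ be given by Lemma \ref{full}(ii). Note that $|\cH|\le Nn^d$. Let $\eta=\varepsilon/(10r\sigma)$.

\begin{clm}\label{popular}
If $Z$ is a set of $O(1)$ vertices, then only $o(n^d)$ members of $\partial\cH$ have at least $a$ vertices of $Z$ in their link sets. In particular, $a\ge1$.
\end{clm}

\begin{proof}[\bf Proof of Claim]
Otherwise, take each such member with $\sigma$ vertices of its link set, the first $a$ of them in $Z$. Apply Lemma \ref{box} with $m=N+|Z|$. By part (i) of that lemma, these $a$ vertices are constant. Lemma \ref{embed}(ii) with $I_0=I_1$ gives $G^r$.
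\end{proof}

\begin{clm}
There is a graph $P$ on $V(\cH)$ with $O(n)$ edges such that all but at most $\eta n^d$ hyperedges contain an edge of $P$.
\end{clm}

\begin{proof}[\bf Proof of Claim]
Let $\delta$ be given by Lemma \ref{box} for density $\eta/N$, $q=r$ and $m=N$. Let $P$ consist of the pairs that lie in at least $\delta n^{d-1}$ hyperedges. Then $e(P)\le r^2Nn/\delta$.

If more than $\eta n^d$ hyperedges contain no edge of $P$, then their shadow has size at least $\eta n^d/N$. Order each member of this shadow in one way, choose one of these hyperedges containing it, and apply Lemma \ref{box} with the single hyperedge $\{b_1,\dots,b_d,w\}$ as $\cT$. By Lemma \ref{embed}(i), $S(w)\subseteq\{i\}$ for some $i$. By Lemma \ref{box}(ii), some pair lies in at least $\delta n^{d-1}$ of the chosen hyperedges. This pair is in $P$, a contradiction.
\end{proof}

Choose a constant $M$ so that the set $Y$ of vertices with degree more than $M$ in $P$ has size at most $\eta n/N$. Then at most $\eta n^d/N$ of the $d$-sets meet $Y$. By Lemma \ref{full}(i), at most $\eta n^d$ hyperedges have two or more vertices in $Y$.

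We will apply Lemma \ref{box} twice more, with $m=M+N$, $q=2\sigma+r$ and densities $\eta/2$ and $\varepsilon/(4M(2\sigma+1))$. From now on, $\delta$ is the smaller of the two constants it provides. Let $Z$ be the set of vertices that lie in at least $\delta n^d/d$ hyperedges, so $|Z|=O(1)$. By Claim \ref{popular}, at most $(a-1)|\partial\cH|+o(n^d)$ hyperedges meet $Z$. Let $\cH'$ consist of the hyperedges that avoid $Z$, contain an edge of $P$, and have at most one vertex in $Y$. Then
\begin{equation}\label{count}
|\cH'|\ge(\sigma-a)|\partial\cH|+(\varepsilon-3\eta)n^d.
\end{equation}
For each $(r-2)$-set $g$, let $P_g$ be the graph without isolated vertices formed by the edges $p$ of $P$ with $g\cup p\in\cH'$. Then $\sum_ge(P_g)\ge|\cH'|$.

\begin{clm}\label{vertices}
$\sum_g|V(P_g)|\le|\partial\cH|+2d\eta n^d$.
\end{clm}

\begin{proof}[\bf Proof of Claim]
The sum counts the pairs $(f,v)$ with $v\in f\in\partial\cH$ and $v\in V(P_{f-v})$. It suffices to show that at most $\eta n^d$ sets $f$ avoiding $Y$ have two such vertices $v$.

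Assume otherwise, and order each such $f$ so that these two vertices are $x_1,x_2$. For $i=1,2$, the link set of $f$ has a vertex outside $Z$ that is joined to $x_i$ in $P$. Keeping at least half of the sets, we may assume that these two vertices are always equal or always distinct. Apply Lemma \ref{box} to the hyperedges they form with $f$, and let $w_1,w_2$ be the corresponding vertices of $\cT$. Since $x_i\notin Y$, part (i) gives $S(w_i)\subseteq\{i\}$. Since the images of $w_i$ avoid $Z$, part (ii) gives $S(w_i)\ne\emptyset$. Now Lemma \ref{embed}(i) gives $G^r$, a contradiction.
\end{proof}

By (\ref{count}) and Claim \ref{vertices},
\[\sum_g\big(e(P_g)-(\sigma-a)|V(P_g)|\big)\ge\varepsilon n^d/2.\]
By the Erd\H os--S\'os theorem, we can remove edge-disjoint copies of $T$ from $P_g$ as long as more than $(\sigma-a)|V(P_g)|$ edges remain. Altogether we obtain at least $\varepsilon n^d/(2(2\sigma+1))$ copies.

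Fix an edge of $T$. In each copy, at least one of its endpoints lies outside $Y$. So we can name its endpoints $b_1$ and $w$ in such a way that the image $x_1$ of $b_1$ is outside $Y$ in at least half of the copies. Order each $g$ in one way. Then each of these copies gives a $d$-tuple $(x_1,g)$, and each tuple arises at most $M$ times. Keep one copy for each tuple and apply Lemma \ref{box} to $\widehat T$.

No vertex of $T$ is constant. Otherwise, some vertex $z\notin Z$ would be in at least $\delta n^d$ of the copies, by Lemma \ref{box}(ii). But $z$ is in at most $\sum_g\deg_{P_g}(z)\le d\deg_{\cH}(z)<\delta n^d$ of them. Since $x_1\notin Y$, Lemma \ref{box}(i) now gives $S(w)=\{1\}$.

If both endpoints of an edge $uv$ of $T$ have label $\{1\}$, then $\{v,b_2,\dots,b_d\}$ is a base with $u$ in its link set. By Lemma \ref{embed}(i), the label of every neighbor of $v$ in $T$ is contained in $\{1\}$, thus equals $\{1\}$. Starting from $b_1w$, we obtain that all vertices of $T$ have label $\{1\}$. By Claim \ref{tree}, $\cH$ contains $G^r$, a contradiction.
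\end{proof}

\section{Concluding remarks}\label{concl}

For a non-bipartite $G$ as in Theorem \ref{tw} and large $n$, we obtain $\ex_r(n,G^r)\le\binom nr-\binom{n-\sigma(G)+1}r$. Equality holds if the vertex cover number of $G$ equals $\sigma(G)$.

The theorem also gives exact values for other graphs. The \textit{book} $B_t$ consists of $t$ triangles sharing an edge. Cheng, Gerbner and Hama Karim \cite{CGH} proved that $\ex_3(n,B_t^3)=t\binom{n-t}2$ for $t>1$ and large $n$, and asked about larger uniformity.

\begin{prop}
If $r\ge4$, $t\ge1$ and $n$ is sufficiently large, then $\ex_r(n,B_t^r)=t\binom{n-t}{r-1}$.
\end{prop}

\begin{proof}[\bf Proof]
The book has treewidth $2$ and crosscut number $t+1$. Take an extremal hypergraph and the set $U$ from Theorem \ref{tw}. If a hyperedge has two vertices $u,v\in U$, we use it for the common edge $uv$ of the triangles, and place all remaining vertices outside $U$. This gives $B_t^r$. Hence the hyperedges are exactly the $r$-sets with one vertex in $U$.
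\end{proof}

Next we show that the bound on the treewidth in Theorem \ref{tw} is best possible. The hypergraph below is a variant of a construction in \cite{KMV3}, with bounded degree in place of large girth. Other examples where the crosscut bound is not sharp, namely expansions of $(r-1)$-uniform trees for $r\ge4$, are due to Irwin and Jiang, see \cite{FJ}.

\begin{prop}
For all $r\ge3$ and $D\ge1$ there is a graph $G$ of treewidth $r-1$ with $\sigma(G)\le\binom{r+1}2$ such that $\ex_r(n,G^r)\ge D\lfloor n/r\rfloor^{r-1}$ for $n\ge Dr$.
\end{prop}

\begin{proof}[\bf Proof]
Take a clique on $v_1,\dots,v_r$. For each $i$, add a vertex $u_i$ joined to every $v_j$ with $j\ne i$, and attach $D$ leaves to $u_i$. This graph $G$ is chordal with clique number $r$. The independent set $\{u_1,\dots,u_r\}$ shows that $\sigma(G)\le r+\binom r2$.

Take disjoint sets $A_1,\dots,A_r$ of size $\lfloor n/r\rfloor$ and a $D$-regular bipartite graph $\Gamma$ between $A_1$ and $A_2$. The hyperedges are the $r$-sets that have a vertex in each $A_i$ and contain an edge of $\Gamma$. A copy of $G^r$ would give a proper $r$-coloring of $G$, in which $u_i$ and $v_i$ have the same color. Thus some $u_i$ lies in $A_1$. More than $D$ hyperedges of the copy contain $u_i$, and they contain distinct neighbors of $u_i$ in $\Gamma$, a contradiction.
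\end{proof}

Kostochka, Mubayi and Verstra\"ete \cite[Question 3]{KMV3} asked whether $\ex_3(n,G^3)\sim(\sigma(G)-1)\binom n2$ for every $G$ of treewidth two, see also \cite[Problem A]{MV}. The case $r=3$, $D=23$ shows that the answer is no, since $23/9>5/2$. On the other hand, $F_{t,r}$ has treewidth $r-1$, and (\ref{cross}) is asymptotically sharp for it by Theorem \ref{main}. It would be interesting to characterize the graphs of treewidth $r-1$ with this property.

\end{document}
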